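\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Complex geodesics with boundary data]
{Complex geodesics with boundary data and the pluricomplex Poisson kernel: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wang proved that a complex geodesic of a bounded strongly linearly convex domain with $C^3$ boundary is determined, up to a parabolic change of parameter, by its value and derivative at a boundary point. We derive this from a first order expansion of Lempert's left inverse and one application of the mean value property. We also give short proofs of the existence of these geodesics and of the solvability of the associated complex Monge--Amp\`ere equation. The only facts about geodesics that we assume are the classical ones due to Lempert.
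\end{abstract}
\maketitle

\section{Introduction}

Lempert \cite{Lem81,Lem84} showed that the complex geodesics through an interior point of a strongly linearly convex domain are parametrized by their directions, and he used them to solve a Monge--Amp\`ere equation with a pole at that point. Huang and Wang \cite{HW22} completed the corresponding theory at a boundary point, for domains of class $C^3$. The purpose of this paper is to give short proofs of their two main theorems.

Throughout, $\Omega\subset\C^n$, $n>1$, is a bounded domain with $C^3$ boundary which is \emph{strongly linearly convex}. This means that a defining function $r$ satisfies
\begin{equation}\label{slc}
\sum_{j,k}r_{z_j\bar z_k}(x)X_j\overline X_k>\Big|\sum_{j,k}r_{z_jz_k}(x)X_jX_k\Big|,
\qquad x\in\partial\Omega,\quad 0\ne X\in T^{1,0}_x\partial\Omega .
\end{equation}
Such a domain is strongly pseudoconvex, so we may take $r$ of class $C^3$ and strictly plurisubharmonic near $\overline\Omega$. We write $\nu(x)=\nu_x$ for the outer unit normal, $\delta$ for the distance to $\partial\Omega$, and
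$$z\cdot w=\sum_j z_jw_j,\qquad \langle z,w\rangle=z\cdot\overline w.$$

Let $\Delta$ be the unit disc and $k_\Omega$ the Kobayashi distance, normalized by $k_\Delta(0,t)=\tanh^{-1}t$. A \emph{complex geodesic}, or simply a geodesic, is a holomorphic map $\varphi:\Delta\to\Omega$ which is an isometry for $k_\Delta$ and $k_\Omega$. We use the following results of Lempert \cite{Lem81,Lem84,Lem86}; see \cite{KW13} for an exposition.
\begin{enumerate}[label=(L\arabic*),leftmargin=2.6pc,itemsep=3pt]
\item Any two points of $\Omega$ lie on a geodesic. For $z\in\Omega$ and $v\in\C^n\setminus\{0\}$ there is a geodesic with $\varphi(0)=z$ and $\varphi'(0)\in\C v$.
\item Every geodesic $\varphi$ has a holomorphic \emph{dual mapping} $\varphi^*:\Delta\to\C^n$. Both maps belong to $C^{1,\alpha}(\overline\Delta)$ for all $\alpha<1$, we have $\varphi(\partial\Delta)\subset\partial\Omega$ and $\varphi'\cdot\varphi^*\equiv1$, and
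$$\varphi^*(\zeta)=\zeta\,|\varphi^*(\zeta)|\,\overline{\nu(\varphi(\zeta))},\qquad \zeta\in\partial\Delta.$$
\item For $z\in\Omega$, the function $F_\varphi(z,\zeta):=(z-\varphi(\zeta))\cdot\varphi^*(\zeta)$ has exactly one zero $\zeta=\varrho_\varphi(z)$ in $\overline\Delta$. This zero is simple and lies in $\Delta$. The \emph{left inverse} $\varrho_\varphi:\Omega\to\Delta$ is holomorphic, and $\varrho_\varphi\circ\varphi=\mathrm{id}$.
\end{enumerate}
It follows from (L2) that
\begin{equation}\label{normal}
\langle\zeta\varphi'(\zeta),\nu(\varphi(\zeta))\rangle=1/|\varphi^*(\zeta)|>0,\qquad\zeta\in\partial\Delta .
\end{equation}
Thus $\varphi^*=\overline{\nu\circ\varphi}/\langle\varphi',\nu\circ\varphi\rangle$ on $\partial\Delta$, and for $\sigma\in\operatorname{Aut}(\Delta)$ we get
\begin{equation}\label{repar}
(\varphi\circ\sigma)^*=(\varphi^*\circ\sigma)/\sigma',\qquad \varrho_{\varphi\circ\sigma}=\sigma^{-1}\circ\varrho_\varphi .
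\end{equation}

\begin{theorem}[{\cite{HW22}}]\label{thm1}
Let $p\in\partial\Omega$, and let $v\in\C^n$ satisfy $\langle v,\nu_p\rangle>0$. There is a complex geodesic $\varphi$ with $\varphi(1)=p$ and $\varphi'(1)=v$, and any two such geodesics differ by a parabolic automorphism of $\Delta$ fixing $1$. Exactly one of them satisfies
\begin{equation}\label{pref}
\frac{d}{d\theta}\Big|_{\theta=0}|\varphi^*(e^{i\theta})|=0 .
\end{equation}
\end{theorem}

The first assertion was proved for $C^{14}$ boundaries by Chang, Hu and Lee \cite{CHL88}. Existence in class $C^3$ is due to Huang \cite{Hua94}, who treated strongly convex domains, and is quoted from there in \cite{HW22}. Uniqueness in class $C^3$ is the main contribution of \cite{HW22}, and the later papers \cite{Wan21,Wan26} rely on it.

To compare two geodesics $\varphi$ and $\psi$, Huang and Wang introduce the self-maps $f=\varrho_\varphi\circ\psi$ and $g=\varrho_\psi\circ\varphi$ of $\Delta$. They establish non-tangential H\"older estimates for the second derivatives of the left inverse, carry out a long estimate of $(f+g)''$, and apply a version of the Burns--Krantz theorem \cite{BK94}. We keep their maps $f,g$ and their normalization \eqref{pref}, but we never differentiate a left inverse. Instead we observe that, near $\zeta=1$,
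\begin{equation}\label{key}
f+g-2\zeta=(\psi-\varphi)\cdot(\varphi^*-\psi^*)+O(|\psi-\varphi|^2).
\end{equation}
The right side is quadratic in the difference of the pairs $(\varphi,\varphi^*)$ and $(\psi,\psi^*)$, so its order of vanishing can be read off at once. We then integrate against the weight $|1-\zeta|^{-4}$, which \cite{HW22} uses in the easier strongly convex case.

Our existence proof follows Huang in passing to a limit of interior geodesics. His non-degeneracy theorem (see also \cite{KN22}) and the uniform regularity estimates are both replaced by one inequality, \eqref{main} below, which comes from Cauchy's formula.

The second theorem concerns the \emph{horospheres}
$$E_\Omega(p,z_0,R)=\Big\{z\in\Omega:\lim_{w\to p}\big(k_\Omega(z,w)-k_\Omega(z_0,w)\big)<\tfrac12\log R\Big\}$$
and the approach regions $\Gamma_\beta(p)=\{z\in\Omega:|z-p|<\beta\delta(z)\}$. The existence of the limit will be part of the proof.

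\begin{theorem}[{\cite{HW22}}]\label{thm2}
For each $p\in\partial\Omega$ there is a function $u\in C(\overline\Omega\setminus\{p\})$ such that:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.4pc]
\item $u$ is negative and plurisubharmonic in $\Omega$, and $(dd^cu)^n=0$ there;
\item $u=0$ on $\partial\Omega\setminus\{p\}$;
\item for each $\beta>1$ there is $C_\beta>1$ with $C_\beta^{-1}<-u(z)|z-p|<C_\beta$ for all $z\in\Gamma_\beta(p)$ near $p$;
\item the sublevel sets of $u$ are the horospheres with center $p$.
\end{enumerate}
\end{theorem}

This function is the pluricomplex Poisson kernel, first constructed on smooth strongly convex domains by Bracci and Patrizio \cite{BP05}. In \cite{BP05,HW22} it is pulled back from the ball by a boundary spherical representation. Bracci, Patrizio and Trapani \cite{BPT09} characterized it as an upper envelope of plurisubharmonic functions, and Arosio, Bracci and Fiacchi \cite{ABF25} constructed it on convex domains of finite type by metric methods, without such a representation. We obtain it as the maximum of explicit pluriharmonic functions, one for each geodesic through $p$.

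Section \ref{s2} proves the uniqueness in Theorem \ref{thm1} and can be read on its own. Section \ref{s3} proves the existence, and Section \ref{s4} proves Theorem \ref{thm2}.

\section{Uniqueness of geodesics with given boundary data}\label{s2}

We start with the expansion of the left inverse that lies behind \eqref{key}.

\begin{lemma}\label{expand}
Let $\varphi$ be a geodesic and $\xi\in\partial\Delta$. Then $\varrho_\varphi(z)\to\xi$ as $z\to\varphi(\xi)$ in $\Omega$. Moreover, uniformly for $(z,\zeta)\in\Omega\times\overline\Delta$ near $(\varphi(\xi),\xi)$,
\begin{equation}\label{taylor}
\varrho_\varphi(z)=\zeta+(z-\varphi(\zeta))\cdot\varphi^*(\zeta)+O(|z-\varphi(\zeta)|^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F_\varphi$. Since $\varphi'\cdot\varphi^*=1$,
\begin{equation}\label{dF}
\partial_\zeta F(z,\zeta)=-1+(z-\varphi(\zeta))\cdot(\varphi^*)'(\zeta).
\end{equation}
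In particular $\xi$ is an isolated zero of $F(\varphi(\xi),\cdot)$ in $\overline\Delta$. The cluster set of $\varrho_\varphi$ at $\varphi(\xi)$ consists of zeros of this function, and it contains $\xi$ because $\varrho_\varphi(\varphi(t\xi))=t\xi$. It is connected, because $\varphi(\xi)$ has arbitrarily small neighborhoods that meet $\Omega$ in connected sets. Hence it equals $\{\xi\}$.

Now put $\eta=\varrho_\varphi(z)$ and $d=|z-\varphi(\zeta)|$. Integrate \eqref{dF} along the segment from $\eta$ to $\zeta$. As $F(z,\eta)=0$, this gives
$$F(z,\zeta)=(\eta-\zeta)\big(1+O(d+|\eta-\zeta|)\big).$$
By the first part, the error term tends to $0$ as $(z,\zeta)\to(\varphi(\xi),\xi)$. So $|\eta-\zeta|\le2|F(z,\zeta)|=O(d)$, and therefore $F(z,\zeta)=\eta-\zeta+O(d^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: uniqueness]
The automorphisms of $\Delta$ with $\sigma(1)=\sigma'(1)=1$ are the identity and the parabolic ones fixing $1$, namely
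$$\sigma_t(\zeta)=1+\frac{\zeta-1}{1+it(1-\zeta)},\qquad t\in\mathbb R .$$
We have $1/|\sigma_t'(e^{i\theta})|=|1+it(1-e^{i\theta})|^2=1+2t\theta+O(\theta^2)$. By \eqref{repar}, replacing $\varphi$ by $\varphi\circ\sigma_t$ adds $2t|\varphi^*(1)|$ to the left side of \eqref{pref}. So exactly one $\varphi\circ\sigma_t$ satisfies \eqref{pref}. It remains to show that two geodesics $\varphi,\psi$ which satisfy \eqref{pref} and have the same data $(p,v)$ are equal.

By \eqref{normal} and \eqref{pref}, the functions $|\varphi^*|$ and $|\psi^*|$ on $\partial\Delta$ have the same value and derivative at $1$. So do $\nu\circ\varphi$ and $\nu\circ\psi$, and hence so do $\varphi^*$ and $\psi^*$, by (L2). All four maps $\varphi,\psi,\varphi^*,\psi^*$ are in $C^{1,3/4}(\overline\Delta)$, so
\begin{equation}\label{close}
|\psi-\varphi|+|\psi^*-\varphi^*|=O(|1-\zeta|^{7/4})\quad\text{on }\overline\Delta .
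\end{equation}
Let $f=\varrho_\varphi\circ\psi$ and $g=\varrho_\psi\circ\varphi$. For $\zeta\in\Delta$ near $1$, Lemma \ref{expand} gives
\begin{align*}
f-\zeta&=(\psi-\varphi)\cdot\varphi^*+O(|\psi-\varphi|^2),\\
g-\zeta&=(\varphi-\psi)\cdot\psi^*+O(|\psi-\varphi|^2).
\end{align*}
The sum of these is \eqref{key}. By \eqref{close} and the boundedness of $f$ and $g$, we get $f+g-2\zeta=O(|1-\zeta|^{7/2})$ on $\Delta$. Hence
$$G(\zeta):=\frac{\zeta\,(f(\zeta)+g(\zeta)-2\zeta)}{(1-\zeta)^4}=O(|1-\zeta|^{-1/2})$$
belongs to the Hardy space $H^1$. On $\partial\Delta$ we have $(1-\zeta)^4=\zeta^2|1-\zeta|^4$, so the mean value property yields
$$0=\re G(0)=\frac1{2\pi}\int_{\partial\Delta}\frac{\re(\bar\zeta f)+\re(\bar\zeta g)-2}{|1-\zeta|^4}\,|d\zeta| .$$
Since $|f|,|g|\le1$, this forces $f(\zeta)=\zeta$ almost everywhere on $\partial\Delta$. Thus $f=\mathrm{id}$.

By the definition of $\varrho_\varphi$, this says that $(\psi-\varphi)\cdot\varphi^*\equiv0$. So for $\zeta\in\partial\Delta$ the vector $X=\psi(\zeta)-\varphi(\zeta)$ lies in $T^{1,0}_{\varphi(\zeta)}\partial\Omega$. It is small when $\zeta$ is near $1$, and then \eqref{slc} and Taylor's formula give
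$$0=r(\psi(\zeta))=r(\varphi(\zeta)+X)\ge c|X|^2$$
with $c>0$. Therefore $\psi=\varphi$ on an arc of $\partial\Delta$, and hence on $\Delta$.
\end{proof}

\begin{remark}
The exponent $3/4$ can be replaced by any $\alpha>1/2$, since then $G=O(|1-\zeta|^{2\alpha-2})$ is still in $H^1$. The proof therefore gives uniqueness for $C^{2,\alpha}$ boundaries with $\alpha>1/2$. For strongly linearly convex domains, the range indicated in \cite{HW22} is $\alpha>(\sqrt5-1)/2$.
\end{remark}

\section{Existence of geodesics with given boundary data}\label{s3}

Fix $o\in\Omega$. We call a geodesic $\varphi$ \emph{centered at $o$} if $\varrho_\varphi(o)=0$. By \eqref{repar}, every geodesic can be reparametrized so that it is centered at $o$, whether or not it passes through $o$.

Write $\|h\|$ for the supremum norm and $[h]$ for the H\"older seminorm of exponent $1/2$ on $\overline\Delta$. In this section $C$ denotes constants that depend only on $\Omega$ and $o$. We need three standard facts.
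\begin{enumerate}[label=(\alph*),leftmargin=2.2pc,itemsep=2pt]
\item $k_\Omega(o,z)\le C-\frac12\log\delta(z)$ for $z\in\Omega$ \cite[Theorem 2.3.51]{Aba89}.
\item The complex tangent hyperplanes of $\partial\Omega$ do not meet $\Omega$ \cite[\S4.6]{Hor94}.
\item If $h$ is holomorphic and $|h'(\zeta)|\le K(1-|\zeta|)^{-1/2}$ on $\Delta$, then $[h]\le CK$ (Hardy--Littlewood; see \cite[Theorem 2.6.26]{Aba89}).
\end{enumerate}

\begin{proposition}\label{apriori}
Every geodesic $\varphi$ centered at $o$ satisfies
$$\|\varphi'\|\le C\qquad\text{and}\qquad[\varphi']\le C\|\varphi'\|^2 .$$
\end{proposition}

Step 1 below is Lempert's H\"older estimate \cite{Lem81}, which the centering makes uniform. Step 2 is Webster's observation \cite{Web78} that the complex tangent hyperplanes form a totally real manifold. Lempert also used it to prove boundary regularity.

\begin{proof}
After a translation we may assume that $o=0$.

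\smallskip
\noindent\textbf{Step 1: $[\varphi]\le C$.} Choose $c>0$ so that $r-c|z|^2$ is plurisubharmonic near $\overline\Omega$. For a geodesic $h$, the sub-mean value inequality for $r\circ h-c|h|^2$ and Parseval's identity give $c|h'(0)|^2\le-r(h(0))\le C\delta(h(0))$. Applying this to the reparametrizations of $\varphi$, we get
$$(1-|\zeta|)^2|\varphi'(\zeta)|^2\le C\delta(\varphi(\zeta)).$$
The map $\varrho_\varphi$ sends $o$ to $0$ and $\varphi(\zeta)$ to $\zeta$, so $k_\Delta(0,\zeta)\le k_\Omega(o,\varphi(\zeta))$. By (a), it follows that $\delta(\varphi(\zeta))\le C(1-|\zeta|)$. Hence
\begin{equation}\label{half}
|\varphi'(\zeta)|\le C(1-|\zeta|)^{-1/2},
\end{equation}
and (c) gives $[\varphi]\le C$.

\smallskip
\noindent\textbf{Step 2: a linear relation on $\partial\Omega$.} Let $r_z=(r_{z_1},\dots,r_{z_n})$. By (b), the formula
$$\omega(x)=\frac{\overline{\nu(x)}}{\langle x,\nu(x)\rangle}=\frac{r_z(x)}{x\cdot r_z(x)}$$
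defines a $C^2$ map $\omega:\partial\Omega\to\C^n$. Consider the real subspaces
$$S_x=\{(X,d\omega_x(X)):X\in T_x\partial\Omega\}\subset\C^{2n}.$$
If $(X,d\omega_x(X))$ and $i$ times this vector both lie in $S_x$, then $X\in T^{1,0}_x\partial\Omega$ and $d\omega_x(iX)=i\,d\omega_x(X)$. Since $X\cdot r_z(x)=0$, we obtain
$$0=X\cdot\big(d\omega_x(iX)-i\,d\omega_x(X)\big)=\frac{-2i}{x\cdot r_z(x)}\sum_{j,k}r_{z_j\bar z_k}(x)X_j\overline X_k,$$
so $X=0$. Thus $S_x\cap iS_x=\{0\}$. Consequently there is a unique \emph{complex} linear map $A(x):\C^{2n}\to\C^n$ which vanishes on the orthogonal complement of $S_x\oplus iS_x$ and satisfies
\begin{equation}\label{A}
A(x)\big(X,d\omega_x(X)\big)=\overline X,\qquad X\in T_x\partial\Omega .
\end{equation}
The spaces $S_x$ have local $C^1$ frames. So $A$ is of class $C^1$, and hence Lipschitz on $\partial\Omega$.

\smallskip
\noindent\textbf{Step 3: Cauchy's formula.} On $\partial\Delta$ we have $\omega\circ\varphi=-\varphi^*/F_\varphi(0,\cdot)$. Because $\varphi$ is centered, the only zero of the denominator in $\overline\Delta$ is a simple zero at $0$. Thus the $C^1$ loop $(\varphi,\omega\circ\varphi)$ has no Fourier coefficients of index less than $-1$. It follows that
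$$H(\zeta):=i\zeta\,\frac{d}{d\theta}(\varphi,\omega\circ\varphi)(\zeta),\qquad\zeta=e^{i\theta},$$
has none of negative index. Clearly $|H|\le C\|\varphi'\|$. Taking $X=i\zeta\varphi'(\zeta)$ in \eqref{A} gives
$$\varphi'=\overline{(A\circ\varphi)H}\quad\text{on }\partial\Delta .$$
Let $s\in\Delta$, and let $s_0\in\partial\Delta$ be a point nearest to $s$, so that $|\zeta-s_0|\le2|\zeta-s|$ on $\partial\Delta$. Since $\int_{\partial\Delta}\overline{H(\zeta)}(\zeta-s)^{-2}d\zeta=0$, Cauchy's formula for the derivative of $\varphi'$ can be written as
$$\varphi''(s)=\frac1{2\pi i}\int_{\partial\Delta}\frac{\overline{\big(A(\varphi(\zeta))-A(\varphi(s_0))\big)H(\zeta)}}{(\zeta-s)^2}\,d\zeta .$$
Therefore
$$|\varphi''(s)|\le C[\varphi]\,\|\varphi'\|\int_{\partial\Delta}\frac{|d\zeta|}{|\zeta-s|^{3/2}}\le C[\varphi]\,\|\varphi'\|\,(1-|s|)^{-1/2},$$
and (c) gives
\begin{equation}\label{main}
[\varphi']\le C\,[\varphi]\,\|\varphi'\| .
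\end{equation}

Since $[\varphi]\le\sqrt2\,\|\varphi'\|$, the second assertion follows. By Step 1, we also have $[\varphi']\le C\|\varphi'\|$. Comparing $\varphi'(\zeta)$ with $\varphi'((1-t)\zeta)$ and using \eqref{half}, we find
$$\|\varphi'\|\le Ct^{-1/2}+Ct^{1/2}\|\varphi'\|,\qquad 0<t<1 .$$
A small fixed $t$ gives the first assertion.
\end{proof}

\begin{corollary}\label{compact}
Every sequence of geodesics centered at $o$ has a subsequence that converges in $C^1(\overline\Delta)$, either to a geodesic or to a constant.
\end{corollary}

\begin{proof}
A subsequence converges by Proposition \ref{apriori} and the Arzel\`a--Ascoli theorem. Let $\varphi$ be the limit. If $r\circ\varphi$ vanishes at a point of $\Delta$, it vanishes identically by the maximum principle, and then $\varphi$ is constant because $r$ is strictly plurisubharmonic. Otherwise $\varphi(\Delta)\subset\Omega$, and $\varphi$ is a geodesic by the continuity of $k_\Omega$.
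\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: existence]
For large $k$ the point $p-v/k$ lies in $\Omega$. By (L1) there are geodesics $\varphi_k$ centered at $o$ and points $\zeta_k\in\Delta$ with
$$\varphi_k(\zeta_k)=p-v/k,\qquad\varphi_k'(\zeta_k)\in\C v .$$
Passing to a subsequence, we may assume that $\varphi_k\to\varphi$ in $C^1(\overline\Delta)$ and $\zeta_k\to\xi$. Then $\varphi(\xi)=p$ and $\varphi'(\xi)\in\C v$.

Suppose that $\varphi\equiv p$. Then $M_k:=\|\varphi_k'\|\to0$, and $[\varphi_k'/M_k]\le CM_k\to0$ by Proposition \ref{apriori}. So a subsequence of $\varphi_k'/M_k$ converges uniformly to a constant unit vector $Y$, and $Y\in\C v$. Dividing \eqref{normal} by $M_k$ and passing to the limit, we get $\zeta\langle Y,\nu_p\rangle\ge0$ for every $\zeta\in\partial\Delta$. Hence $\langle Y,\nu_p\rangle=0$, which contradicts $\langle v,\nu_p\rangle>0$.

Thus $\varphi$ is a geodesic and $|\xi|=1$. After a rotation, $\varphi(1)=p$ and $\varphi'(1)=\lambda v$, where $\lambda>0$ by \eqref{normal}. Finally, compose $\varphi$ with an automorphism $\sigma$ such that $\sigma(1)=1$ and $\sigma'(1)=1/\lambda$.
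\end{proof}

\section{The Monge--Amp\`ere equation with a boundary pole}\label{s4}

Let $\mathcal G$ be the set of geodesics $\varphi$ with $\varphi(1)=p$, and let $P(\zeta)=(1-|\zeta|^2)/|1-\zeta|^2$ be the Poisson kernel of $\Delta$. Define
$$u_\varphi=-|\varphi^*(1)|\;P\circ\varrho_\varphi,\qquad u=\sup_{\varphi\in\mathcal G}u_\varphi .$$
Each $u_\varphi$ is a negative pluriharmonic function on $\Omega$.

\begin{lemma}\label{slice}
Every $x\in\overline\Omega\setminus\{p\}$ lies in $\psi(\overline\Delta)$ for some $\psi\in\mathcal G$. For every $\psi\in\mathcal G$,
\begin{equation}\label{onleaf}
u\circ\psi=-|\psi^*(1)|\,P .
\end{equation}
\end{lemma}

\begin{proof}
Take centered geodesics through pairs of points of $\Omega$ tending to $x$ and $p$, and apply Corollary \ref{compact}. The limit passes through both $x$ and $p$, so it is a geodesic, and a rotation puts it in $\mathcal G$.

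Now let $\varphi,\psi\in\mathcal G$ and $f=\varrho_\varphi\circ\psi$. By \eqref{taylor} with $\zeta=1$, we have $f(t)=1-\lambda(1-t)+o(1-t)$ as $t\to1^-$, where
$$\lambda=\psi'(1)\cdot\varphi^*(1)=|\varphi^*(1)|/|\psi^*(1)|$$
by (L2) and \eqref{normal}. Julia's lemma \cite[\S1.2.1]{Aba89} gives $P\circ f\ge P/\lambda$. This means that $u_\varphi\circ\psi\le-|\psi^*(1)|P$, and equality holds for $\varphi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By Lemma \ref{slice}, $-\infty<u<0$ on $\Omega$. The positive pluriharmonic functions $-u_\varphi$ satisfy Harnack's inequalities with constants independent of $\varphi$, so their infimum $-u$ satisfies them too. In particular $u$ is continuous. As a continuous supremum of pluriharmonic functions, it is plurisubharmonic.

Let $U\Subset\Omega$ be open, and let $h$ be plurisubharmonic on $U$ with $\limsup h\le u$ at $\partial U$. Given $z\in U$, choose $\psi\in\mathcal G$ through $z$. Since $u\circ\psi$ is harmonic, the maximum principle on $\psi^{-1}(U)\Subset\Delta$ gives $h(z)\le u(z)$. So $u$ is maximal. For locally bounded plurisubharmonic functions, maximality is equivalent to $(dd^cu)^n=0$ by the theorem of Bedford and Taylor \cite{BT76,BT82}.

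\smallskip
(ii) Write $x\in\partial\Omega\setminus\{p\}$ as $\psi(\xi)$, with $\psi\in\mathcal G$ and $\xi\in\partial\Delta\setminus\{1\}$. As $z\to x$, Lemma \ref{expand} gives $\varrho_\psi(z)\to\xi$, so $u_\psi(z)\to0$. Since $u_\psi\le u<0$, also $u(z)\to0$. Thus $u$ extends by zero to a continuous function on $\overline\Omega\setminus\{p\}$.

\smallskip
(iii) Fix $\psi\in\mathcal G$. For $z\in\Gamma_\beta(p)$, put $s=|z-p|$ and $T_s(y)=(y-p)/s$. When $s$ is small, $T_s(z)$ and $T_s(\psi(1-s))$ lie in a compact subset $K$ of the half-space $\Pi=\{y:\re\langle y,\nu_p\rangle<0\}$, where $K$ depends only on $\beta$ and $\psi$. Indeed, the first point is a unit vector with $\re\langle T_s(z),\nu_p\rangle\le-1/\beta+O(s)$, and the second tends to $-\psi'(1)$. Fix a domain $D$ with $K\subset D\Subset\Pi$. For small $s$ we have $D\subset T_s(\Omega)$. Harnack's inequality on $D$ then shows that $u(z)$ is comparable, with constants independent of $z$, to
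$$u(\psi(1-s))=-|\psi^*(1)|\,\frac{2-s}{s}.$$

\smallskip
(iv) We claim that for each $z\in\Omega$,
\begin{equation}\label{asym}
\lim_{w\to p}\Big(k_\Omega(z,w)+\tfrac12\log|r(w)|\Big)=\tfrac12\log\frac{2|\nabla r(p)|}{|u(z)|}.
\end{equation}
This is the analogue of a formula of \cite{ABF25}, and the argument is close to that for \cite[Theorem 2.6.47]{Aba89}. Let $w_k\to p$, and choose geodesics with $\psi_k(0)=z$ and $\psi_k(t_k)=w_k$, where $0<t_k<1$. They are centered at $z$. By Corollary \ref{compact}, along a subsequence $\psi_k$ converges in $C^1(\overline\Delta)$ to a geodesic $\psi$ with $\psi(0)=z$. Necessarily $t_k\to1$ and $\psi\in\mathcal G$. Since $r(\psi_k(1))=0$, we deduce from \eqref{normal} and \eqref{onleaf} that
$$\frac{|r(w_k)|}{1-t_k}\longrightarrow dr_p(\psi'(1))=\frac{|\nabla r(p)|}{|\psi^*(1)|}=\frac{|\nabla r(p)|}{|u(z)|}.$$
As $k_\Omega(z,w_k)=\frac12\log\frac{1+t_k}{1-t_k}$, this proves \eqref{asym} along the subsequence. The sequence $(w_k)$ was arbitrary, so \eqref{asym} holds. Subtracting the same formula for $z_0$, we obtain
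$$\lim_{w\to p}\big(k_\Omega(z,w)-k_\Omega(z_0,w)\big)=\tfrac12\log\frac{u(z_0)}{u(z)} .$$
Hence $E_\Omega(p,z_0,R)=\{z\in\Omega:u(z)<u(z_0)/R\}$ for all $z_0\in\Omega$ and $R>0$.
\end{proof}

\begin{remark}
By \eqref{normal} and \eqref{onleaf}, $u\circ\psi=-P/\langle\psi'(1),\nu_p\rangle$ for all $\psi\in\mathcal G$. So $u$ is the same function as the kernel $P_{\Omega,p}$ of \cite{HW22}. Conditions (i)--(iii) alone do not determine it up to a constant factor, even in the ball \cite{Wan26}.
\end{remark}

\end{document}
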